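\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[capitalize]{cleveref}

\newcommand{\greed}{\mathcal{G}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\prof}{\mathrm{Prof}}
\newcommand{\fw}{\rightarrow}
\newcommand{\bw}{\leftarrow}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tp}{\mathrm{top}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}
\crefname{conjecture}{Conjecture}{Conjectures}

\begin{document}
\allowdisplaybreaks
\title{When Minimum Entropy Coupling Identifies the Causal Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
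Entropic causal inference orients a pair of $n$-state variables by solving a minimum entropy coupling problem in each direction and choosing the direction that needs less total randomness. [Kocaoglu et al., AAAI'17] conjectured that for a random mechanism $Y=f(X,E)$ with $H(E)\le\ln n+O(1)$, the true model uses less randomness than every reversed model. A variant was known for $H(E)=o(\ln\ln n)$. We prove that the method finds the causal direction for \emph{every} noise distribution with $H(E)\le \ln n-5\ln\ln n-\omega(1)$, provided that $\Omega(n)$ states of $X$ have probability $\Omega(1/n)$. We also settle the conjecture as it was stated, and it is false. With $\theta$ noise states, the conjectured inequality holds for $\theta=o(n^{2/3})$ and is reversed for $n^{2/3}\ln^2 n\ll\theta=O(n)$. Nevertheless, in the model of the conjecture, the version of the method that uses greedy coupling is correct with high probability for all $\theta=O(n)$.
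\end{abstract}

\section{Introduction}
Any joint distribution of $X,Y\in[n]$ can be generated as $Y=f(X,E)$ with $E$ independent of $X$, and also as $X=g(Y,\tilde E)$ with $\tilde E$ independent of $Y$. The least possible $H(E)$ is the entropy of a minimum entropy coupling of the distributions of $Y$ given $X=x$, and likewise for $\tilde E$ \cite{kocaoglu17}. Entropic causal inference computes these two couplings and outputs the direction with the smaller total, $H(X)+H(E)$ or $H(Y)+H(\tilde E)$.

This application motivated the greedy coupling algorithm \cite{kocaoglu17,kocaoglu17isit} and much of the later work on minimum entropy coupling. The problem is NP-hard \cite{kovacevic15}. It has additive approximations \cite{cicalese19,li21,compton22,compton23} and an approximation scheme for a constant number of marginals \cite{compton25}; see \cite{complexity26} for recent work on many marginals. Much less is known about whether the couplings, once computed, point in the right direction. The method was introduced together with the following conjecture.

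\begin{conjecture}[{\cite[Conjecture 1]{kocaoglu17}}]\label{conj}
Let the law of $X$ be uniformly random on the simplex over $[n]$. Let the law of $E$ be uniformly random among the laws on $[\theta]$ with $H(E)\le\ln n+O(1)$. Let $f:[n]\times[\theta]\to[n]$ be uniformly random, and let $Y=f(X,E)$. Then with high probability, every $\tilde E$ independent of $Y$ with $X=g(Y,\tilde E)$ satisfies
\begin{equation}\label{eq:conj}
H(X)+H(E)<H(Y)+H(\tilde E).
\end{equation}
\end{conjecture}

Compton, Kocaoglu, Greenewald and Katz \cite{compton20} proved a variant that compares only $H(E)$ and $H(\tilde E)$, for $H(E)=O(1)$. This was extended to $H(E)=o(\ln\ln n)$ in \cite{compton22graph}. To our knowledge, only experiments were available for larger noise.

\emph{Our Contributions: }
Both totals are at least $H(X,Y)$, so we study the \emph{excess} of each total over $H(X,Y)$. In \cref{sec:char}, we bound the excess of a coupling from above and below by the disagreement among its sorted marginals. The upper bound builds on the greedy guarantee of \cite{compton22}. In \cref{sec:anti}, we show that the anticausal excess is $\Omega(e^{-H(E)/2})$. In \cref{sec:main}, we show that the causal excess is $O(n^{-1/2}\ln^{5/2}n)$ for every noise distribution. Together these raise the noise entropy for which identifiability is known from $o(\ln\ln n)$ to $(1-o(1))\ln n$.

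In \cref{sec:threshold}, we disprove \cref{conj} and show that the threshold for \eqref{eq:conj} is $\theta=n^{2/3+o(1)}$. This is consistent with identifiability, because the method uses the cheapest causal model, whereas \eqref{eq:conj} uses the true one. We also show that the criterion of \cite{compton20,compton22graph} already fails with $H(E)=O(\ln\ln n)$.

In \cref{sec:greedy}, we show that the method run with greedy couplings succeeds in the model of \cref{conj} for all $\theta=O(n)$. For exact couplings and $\theta=cn$, this conclusion was derived from the conjecture in \cite[Proposition 2]{kocaoglu17}. For exact couplings we reach $\theta=o(n/\ln^5n)$, and the remaining range stays open.

\begin{table}[htbp]
\caption{Noise for Which the Causal Direction Is Identified}
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Comparison} & \textbf{Prior} & \textbf{Now}\\
\hline
Noise entropies only & $H(E)=o(\ln\ln n)$ \cite{compton20,compton22graph} & fails for $\theta\ge\ln^7n$ $^{\mathrm b}$\\
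\hline
Inequality \eqref{eq:conj} & conjectured \cite{kocaoglu17}$^{\mathrm a}$ & holds for $\theta\ll n^{2/3}$, fails for $\theta\gg n^{2/3}\ln^2n$ $^{\mathrm b}$\\
\hline
Totals, exact couplings & conditional on \cref{conj}$^{\mathrm a}$ & every noise with $H(E)\le\ln n-5\ln\ln n-\omega(1)$\\
\hline
Totals, greedy couplings & experiments \cite{kocaoglu17,compton20}$^{\mathrm a}$ & every $\theta=O(n)$ $^{\mathrm b}$\\
\hline
\multicolumn{3}{l}{$^{\mathrm a}$ Cases with very small noise follow from the first row. \quad $^{\mathrm b}$ In the model of \cref{conj} with $\theta=O(n)$.}
\end{tabular}
\end{table}

\section{Background}
\emph{Notation: }
Entropy is measured in nats. We put $\phi(t)=t\ln(1/t)$. For a nonnegative vector $P$, we write $P(i)$ for its $i$-th largest entry, and
\[
H(P)=\sum_i\phi(P(i)),\qquad P[j]=\sum_{i\le j}P(i),\qquad N_P(t)=|\{i:P(i)>t\}|.
\]
An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The symbols $O_P$ and $o_P$ denote bounds in probability, and $\tO$ hides a fixed power of $\ln n$.

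\emph{Couplings: }
For a finite set $S$ of distributions, $\opt_S$ is a coupling of minimum entropy. The greedy coupling $\greed_S$ of \cite{kocaoglu17} is built in steps. Step $i$ selects a largest remaining state in each $P\in S$, lets $\greed_S(i)$ be the least of the selected values, and subtracts it from all of them. Ties may be broken arbitrarily. The same procedure applies to vectors of any common total mass.

Compton \cite[Theorem 3]{compton22} proved that $H(\greed_S)\le H(\bigwedge S)+1$, where $\bigwedge S$ is the greatest lower bound of $S$ under majorization. If every $P\in S$ has at most $d$ positive entries, then so does $\bigwedge S$, and hence
\begin{equation}\label{eq:compton}
H(\greed_S)\le\ln d+1.
\end{equation}

The \emph{sketch} $s_P$ is the nondecreasing function on $(0,1]$ that equals $P(i)$ on an interval of length $P(i)$, for each $i$. Let $s_S=\min_{P\in S}s_P$. The \emph{profile bound} is $H(\prof_S)=\int_0^1\ln(1/s_S(u))\,du$. It is computed by sorting, and $H(\prof_S)\le H(\opt_S)$ \cite{compton23,shkel23}.

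\emph{Causal Model: }
The variables $X\sim p$ on $[n]$ and $E\sim q$ on $[\theta]$ are independent, $f$ is uniformly random, and $Y=f(X,E)$. Entropies are computed for fixed $(p,q,f)$. As in \cite{compton20}, we view $f$ as throwing balls into bins. In each \emph{row} $x$, ball $e$ has weight $q_e$ and lands in bin $f(x,e)$. Thus
\[
L_{xy}=\Pr(Y=y\mid X=x)=\sum_eq_e\one\{f(x,e)=y\},\qquad T_y=\Pr(Y=y)=\sum_xp_xL_{xy}.
\]
Let $S_\fw$ consist of the rows $(L_{xy})_y$ with $p_x>0$. Let $S_\bw$ consist of the \emph{columns} $P_y=(p_xL_{xy}/T_y)_x$ with $T_y>0$. Following \cite{compton22graph}, $p$ has \emph{$(a,b)$-support} if at least $a$ of its entries are at least $b$.

\begin{definition}
The \emph{causal excesses} $\Pi_\fw\le\Delta_\fw\le\Gamma_\fw$ are obtained by subtracting $H(Y|X)$ from $H(\prof_{S_\fw})$, $H(\opt_{S_\fw})$ and $H(\greed_{S_\fw})$, respectively. The \emph{anticausal excesses} $\Pi_\bw\le\Delta_\bw\le\Gamma_\bw$ are defined in the same way from $S_\bw$ and $H(X|Y)$.
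\end{definition}

Since $H(X)+H(Y|X)=H(Y)+H(X|Y)$, the method prefers $X\to Y$ exactly when $\Delta_\fw<\Delta_\bw$. Its greedy version does so exactly when $\Gamma_\fw<\Gamma_\bw$.

\emph{Concentration: }
Suppose $I_1,I_2,\dots$ indicate increasing events that depend on disjoint sets of bins. They are negatively associated, so $\Ex e^{h\sum I_i}\le\prod\Ex e^{hI_i}$ for all real $h$, and Chernoff bounds apply \cite{dubhashi98}. In particular, $N=\sum I_i$ satisfies $\Pr(N\le\Ex N-r)\le e^{-r^2/(2\Ex N)}$, as does any sum of independent indicators. If $N_1,\dots,N_n$ each have the law of such an $N$, a union bound and integration give
\begin{equation}\label{eq:min}
\Ex\big(\Ex N-\min_iN_i\big)_+^2\le2(1+\ln n)\,\Ex N.
\end{equation}
A sum $Z$ of independent variables in $[0,b]$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr(Z\ge t)\le(e\,\Ex Z/t)^{t/b}.
\end{equation}
We also use Kolmogorov's lower exponential bound \cite[Theorem 5.2.2]{stout74}. Let $Z$ be a sum of independent centered variables bounded by $b$, with $\Var Z=s^2$. If $u\to\infty$ and $ub/s\to0$, then
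\begin{equation}\label{eq:kolm}
\Pr(Z<-us)\ge e^{-(1+o(1))u^2/2}.
\end{equation}

\section{Characterization of the Excess Entropy}\label{sec:char}
The excesses we must compare usually tend to zero, so we need bounds that vanish when the sorted marginals agree.

\begin{definition}
Let $S$ be a finite set of nonnegative vectors of common mass $\mu\le1$. Its \emph{envelope} is $\ell(i)=\min_{P\in S}P(i)$, and its \emph{deficit} is
\[
\delta(S)=\mu-\sum_i\ell(i)=\mu-\int_0^\infty\min_{P\in S}N_P(t)\,dt.
\]
\end{definition}

The envelope was used in \cite{kocaoglu17isit} to analyze greedy coupling, with a bound that grows with $|S|$. Using \eqref{eq:compton} removes this dependence.

\begin{theorem}\label{thm:char}
(a) Suppose each vector in $S$ has at most $d$ positive entries, and let $\delta=\delta(S)$. Then every $P\in S$ satisfies
\[
H(\greed_S)-H(P)\le\delta\Big(\ln\frac{d\,P(1)}{\delta}+3\Big)\le\delta\,(2\ln d+3)+\frac1d.
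\]
(b) If $S$ consists of distributions, then for each $j\ge1$ there is a number $z_j$ such that every $P\in S$ satisfies
\[
H(\prof_S)-H(P)\ge|P[j]-z_j|.
\]
\end{theorem}
\begin{proof}
(a) Before step $i$, one of the $i$ largest states of each vector is untouched. Hence $\greed_S(i)\ge\ell(i)$. Let $\delta_1=\sum_{i\le d}(\greed_S(i)-\ell(i))$ and $\delta_2=\delta-\delta_1$. Subadditivity and concavity of $\phi$ give
\[
\sum_{i\le d}\phi(\greed_S(i))\le H(\ell)+\delta_1\ln(d/\delta_1).
\]
The later steps greedily couple vectors of mass $\delta_2$. By \eqref{eq:compton} and rescaling, they contribute at most $\delta_2(\ln(d/\delta_2)+1)$. Therefore $H(\greed_S)\le H(\ell)+\delta(\ln(2d/\delta)+1)$. By concavity again,
\[
H(P)-H(\ell)\ge\sum_{i:P(i)>0}(P(i)-\ell(i))\,\phi'(P(i))\ge\delta\Big(\ln\frac1{P(1)}-1\Big).
\]
This proves the first inequality. The second follows from $P(1)\le1$ and $\delta\ln\frac1{d\delta}\le\frac1d$.

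(b) For a positive function $s$ on $(0,1]$, let
\[
\Lambda_j(s)=\inf_{t>0}\Big(jt+\int_0^1\big(1-t/s(u)\big)_+du\Big).
\]
Then $\Lambda_j(s_P)=\inf_t\big(jt+\sum_i(P(i)-t)_+\big)=P[j]$. The function $(1-t/s)_+$ is $1$-Lipschitz in $\ln s$, and $s_S\le s_P$. So $z_j=\Lambda_j(s_S)$ satisfies $|P[j]-z_j|\le\int_0^1\ln(s_P/s_S)=H(\prof_S)-H(P)$.
\end{proof}

\section{The Anticausal Direction Has Large Excess}\label{sec:anti}
Every row receives the same balls, but the columns do not. Adding small entries to a column shrinks its large entries after normalization. By \cref{thm:char}(b), every coupling pays for the resulting fluctuations.

\begin{theorem}\label{thm:anti}
For each $\alpha\in(0,1]$ there is $c>0$ such that the following holds for all large $n$. If $p$ has $(\alpha n,w/n)$-support and $H(E)\le\ln n$, then with probability at least $1-e^{-cn}$,
\[
\Pi_\bw\ge c\,w^2e^{-H(E)/2}.
\]
\end{theorem}
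\begin{proof}
Write $h=H(E)$. We first choose a scale at which the noise has many states.

\begin{claim}\label{claim:scale}
There is $k\le3n$ with $k^{3/2}q(k)^2\ge e^{-h/2}/70$.
\end{claim}
\begin{proof}
Let $\eta$ be the maximum of $k^{3/2}q(k)^2$ over all $k$ with $q(k)>e^{-h-1}$. Such $k$ exist because $q(1)\ge e^{-h}$, and they are at most $e^{h+1}\le3n$. For $s\ge e^{-h-1}$ we have $N_q(s)\le\eta^{2/3}s^{-4/3}$. So the states larger than $s$ have total mass
\[
sN_q(s)+\int_s^\infty N_q(t)\,dt\le4\eta^{2/3}s^{-1/3}.
\]
It follows that
\[
h\ge\int_0^{h+1}\Pr(q_E\le e^{-u})\,du\ge h+1-12\,\eta^{2/3}e^{(h+1)/3}.
\]
Thus $\eta\ge12^{-3/2}e^{-(h+1)/2}\ge e^{-h/2}/70$.
\end{proof}

Fix this $k$, and put $s=q(k)$ and $j=\lceil\alpha k/100\rceil$. Let $A_y$ be the sum of the $j$ largest of the numbers $p_xL_{xy}$, $x\in[n]$. By \cref{thm:char}(b),
\begin{equation}\label{eq:sumcols}
\Pi_\bw=\sum_yT_y\big(H(\prof_{S_\bw})-H(P_y)\big)\ge\sum_y|A_y-z_jT_y|.
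\end{equation}
Form $\lfloor n/2\rfloor$ disjoint pairs of bins. For a pair $\{y,y'\}$ with $U=T_y+T_{y'}>0$, the triangle inequality eliminates $z_j$:
\begin{equation}\label{eq:pair}
|A_y-z_jT_y|+|A_{y'}-z_jT_{y'}|\ge\frac{|A_yT_{y'}-A_{y'}T_y|}{U}=\Big|A_y-\frac{A_y+A_{y'}}{U}\,T_y\Big|=:D.
\end{equation}

Say that row $x$ \emph{hits} a pair if $p_x\ge w/n$ and one of the $k$ heaviest balls of the row lands in the pair. The number of rows hitting a given pair is binomial, with at least $\alpha n$ trials and with mean at least $\alpha n(1-e^{-2k/n})\ge2\alpha k/7$. It is at least $10j$ with probability at least some $\beta=\beta(\alpha)>0$. Indeed, if $\alpha k\ge100$, then $10j\le\alpha k/5$ is at most the median. Otherwise $10j=10$, and the mean is at least $2\alpha/7$.

By negative association, with probability $1-e^{-\Omega(n)}$ at least $\beta n/4$ pairs are hit by $10j$ or more rows. At most $\beta n/8$ pairs have $U>8/(\beta n)$, because $\sum_yT_y=1$. This leaves at least $\beta n/8$ \emph{good} pairs, which are hit by at least $10j$ rows and have $U\le8/(\beta n)$.

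Condition on which pair, if any, each ball lands in. This determines the good pairs and their values of $U$. Each ball in a pair still chooses between the two bins by a fair coin, so different pairs are now independent.

\begin{claim}\label{claim:pair}
A good pair has $D\ge\beta w^2j^{3/2}s^2/(16n)$ with conditional probability at least $1/32$.
\end{claim}
\begin{proof}
Call a row that hits the pair \emph{active} if $|L_{xy}-L_{xy'}|\ge s$. However the other balls fall, one of the two positions of a ball of weight at least $s$ makes its row active. So with probability at least $1/2$ there are at least $5j$ active rows. Assume this, and condition on all the unordered pairs $\{L_{xy},L_{xy'}\}$. Their orientations are independent fair coins.

Order the active rows by decreasing $p_x\max(L_{xy},L_{xy'})$. Call the first $4j$ \emph{anchors} and the next $j$ \emph{free}. Reveal the orientations of all rows that are not free. By Chebyshev's inequality, with probability at least $1-j/(j+1)^2\ge3/4$, each of $y$ and $y'$ receives the larger entry of at least $j$ anchors. These entries are at least as large as every entry of a free row in the pair. So in this case $A_y$ and $A_{y'}$ do not depend on the free rows, and each is at least $jws/n$.

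Now $T_y$ is a constant plus $\frac12\sum_{x\text{ free}}\pm d_x$, with independent signs and $d_x\ge ws/n$. By the Paley--Zygmund inequality, $|\sum\pm d_x|\ge\frac12(\sum d_x^2)^{1/2}$ with probability at least $3/16$. By symmetry, $T_y$ is therefore at distance at least $\sqrt j\,ws/(4n)$ from the fixed number $A_yU/(A_y+A_{y'})$ with probability at least $3/32$. In that case
\[
D\ge\frac{2jws}{n}\cdot\frac{\beta n}{8}\cdot\frac{\sqrt j\,ws}{4n}=\frac{\beta w^2j^{3/2}s^2}{16n}.
\]
The probability of all three events is at least $\frac12\cdot\frac34\cdot\frac3{32}\ge\frac1{32}$.
\end{proof}

By independence, with probability $1-e^{-\Omega(n)}$ the event in \cref{claim:pair} occurs for $\Omega(n)$ pairs. Then \eqref{eq:sumcols} and \eqref{eq:pair} give $\Pi_\bw=\Omega(w^2k^{3/2}s^2)$, with constants depending only on $\alpha$. \Cref{claim:scale} completes the proof.
\end{proof}

\section{Minimum Entropy Coupling Identifies the Direction for $H(E)\le(1-o(1))\ln n$}\label{sec:main}
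The causal excess is small for every noise distribution, regardless of its entropy.

\begin{theorem}\label{thm:causal}
For all $p$, $q$ and $\theta$, we have $\Ex\Delta_\fw=O(n^{-1/2}\ln^{5/2}n)$, with an absolute constant. If $q(1)\le n^{-1/2}$, the same bound holds for $\Ex\Gamma_\fw$.
\end{theorem}
\begin{proof}
Let $\tau=n^{-1/2}$. Call ball $e$ \emph{light} if $q_e\le\tau$, and \emph{heavy} otherwise. Let $L^\circ_x$ be the vector of bin loads formed by the light balls of row $x$, and let $S^\circ=\{L_1^\circ,\dots,L_n^\circ\}$. These vectors have a common mass.

\begin{lemma}\label{lemma:deficit}
$\Ex\,\delta(S^\circ)=O(n^{-1/2}\ln^{3/2}n)$.
\end{lemma}
\begin{proof}
In this proof we throw only the light balls. Let $L$ be the load of one bin, so $\Ex L\le1/n$. Let $N(t)$ be the number of bins in one row with load above $t$, and let $N_x(t)$ be its value in row $x$. Since $\int N$ is always the common mass,
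\[
\Ex\,\delta(S^\circ)=\int_0^\infty d(t)\,dt,\qquad\text{where}\quad d(t)=\Ex\big[\Ex N(t)-\min_xN_x(t)\big].
\]
The bound \eqref{eq:min} is too weak here. We use instead that $N(t)$ fluctuates only through collisions of balls.

\begin{claim}\label{claim:mgf}
For $|h|\le1$, we have $\ln\Ex e^{h(N(t)-\Ex N(t))}\le h^2\min(n,v(t))$, where
\[
v(t)=\frac6{nt^2}+\sum_{e:\ t/2<q_e\le t}\Pr(L>t-q_e).
\]
\end{claim}
\begin{proof}
A centered variable $Z$ with $|Z|\le1$ has $\ln\Ex e^{hZ}\le h^2\Var Z$. With negative association, this gives the bound $h^2n$.

Call a ball \emph{big} if $q_e>t/2$, and \emph{small} otherwise. There are $k\le2/t$ big balls. Let $b_y$ be their load in bin $y$. Let $L'$ be the load of the small balls in one bin, and put $F(b)=\Pr(b+L'>t)$. Given the big balls, $N(t)$ has mean $\Phi=\sum_yF(b_y)$. By negative association, the conditional log-moment generating function of $N(t)-\Phi$ is at most $h^2\sum_yF(b_y)(1-F(b_y))$. There are three kinds of bins.
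\begin{itemize}
\item If $b_y>t$, then $F(b_y)=1$ and the bin contributes nothing.
\item If $0<b_y\le t$, the bin has exactly one big ball $e$, and $F(b_y)\le\Pr(L>t-q_e)$.
\item If $b_y=0$, then $F(b_y)\le2/(nt)^2$. To see this, sum $q_eq_{e'}$ over ordered pairs of distinct small balls in the bin. The sum has mean at most $1/n^2$. When $L'>t$, it is at least $L'(L'-t/2)>t^2/2$.
\end{itemize}
Hence $\sum_yF(b_y)(1-F(b_y))\le v(t)-4/(nt^2)$, wherever the big balls land.

It remains to control $\Phi$. Reveal the big balls one at a time. Placing the current ball $e$ in bin $y$ makes the conditional mean of $\Phi$ equal to a term independent of $y$ plus
\[
g(y)=\Ex\big[F(b_y^{-e}+q_e)-F(b_y^{-e})\,\big|\,\text{earlier balls}\big]\in[0,1],
\]
where $b_y^{-e}$ omits ball $e$. By symmetry, $g$ is constant on the bins that are still empty. So each martingale increment is bounded by $1$ and has conditional variance at most $k/n$. Thus $\ln\Ex e^{h(\Phi-\Ex\Phi)}\le h^2k^2/n\le4h^2/(nt^2)$. Adding the two bounds proves the claim.
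\end{proof}

By \cref{claim:mgf} and Jensen's inequality, $d(t)\le h^{-1}\ln n+h\min(n,v(t))$ for $0<h\le1$. Optimizing $h$ gives
\[
d(t)\le2\sqrt{\min(n,v(t))\ln n}+2\ln n.
\]
The range $t\le1/n$ therefore contributes $O(n^{-1/2}\ln^{1/2}n)$. For every $s>0$,
\[
\int_s^\infty v(t)\,dt\le\frac6{ns}+|\{e:q_e>s/2\}|\cdot\Ex L\le\frac8{ns},
\]
so $\int_s^{2s}\sqrt{v}\le\sqrt{8/n}$ by Cauchy--Schwarz. The range $[1/n,8\tau]$ is covered by $O(\ln n)$ such intervals and contributes $O(n^{-1/2}\ln^{3/2}n)$. For $t>8\tau$, \eqref{eq:chernoff} gives $d(t)\le n\Pr(L>t)\le n^{-3}$, and $d(t)=0$ for $t\ge1$.
\end{proof}

If all balls are light, \cref{lemma:deficit} and \cref{thm:char}(a) bound $\Ex\Gamma_\fw$. In general, we couple the rows using one state for each heavy ball together with the states of $\greed_{S^\circ}$. Let $E'=E$ if $E$ is heavy and $E'=*$ otherwise. Then $H(E',Y|X=x)=\sum_{e\text{ heavy}}\phi(q_e)+H(L_x^\circ)$, so \cref{thm:char}(a) gives
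\[
\Delta_\fw\le\delta(S^\circ)(2\ln n+3)+\frac1n+H(E'|X,Y).
\]
Given $(f,X,Y)$, guess that $E'$ is the first heavy ball of row $X$ in bin $Y$, or $*$ if there is none. An error requires a heavy ball other than $E$ to share the bin of $E$. There are at most $\sqrt n$ heavy balls, so the error probability, averaged over $f$, is at most $n^{-1/2}$. Fano's inequality gives $\Ex H(E'|X,Y)=O(n^{-1/2}\ln n)$, and the theorem follows.
\end{proof}

Our main identifiability result follows by comparing the two directions.

\begin{theorem}\label{thm:main}
Let $p$ have $(\alpha n,w/n)$-support with $\alpha,w\in(0,1]$, and let $q$ be any distribution on any finite set. For $n\ge2$, we have
\[
\Pi_\fw\le\Delta_\fw<\Pi_\bw\le\Delta_\bw
\]
except with probability at most $C_\alpha\,w^{-2}\big(e^{H(E)}\ln^5n\,/\,n\big)^{1/2}$. In particular, for constant $\alpha$ and $w$, the method outputs $X\to Y$ w.h.p.\ whenever $H(E)\le\ln n-5\ln\ln n-\omega(1)$.
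\end{theorem}
\begin{proof}
We may assume that $n$ is large and $H(E)\le\ln n$, since otherwise the bound exceeds $1$ for a suitable $C_\alpha$. By \cref{thm:anti}, $\Pi_\bw\ge cw^2e^{-H(E)/2}$ except with probability $e^{-cn}$. By \cref{thm:causal} and Markov's inequality, the probability that $\Delta_\fw$ reaches this value is within the stated bound.
\end{proof}

The theorem also gives $\Pi_\fw<\Pi_\bw$. So the direction can be found in polynomial time by using the profile bound in place of the optimal coupling. Under the weaker support assumption of \cite{compton22graph}, namely $w=\Omega(1/\ln n)$, the conclusion holds for $H(E)\le\ln n-9\ln\ln n-\omega(1)$.

\section{The Conjectured Inequality Has Threshold $\theta=n^{2/3+o(1)}$}\label{sec:threshold}
From now on $\theta=O(n)$, and $p$ and $q$ are independent and uniform on their simplices. We call this the \emph{simplex model}. It is the model of \cref{conj} whenever $\ln\theta$ is below the entropy bound there, since that constraint is then vacuous. In particular, the models agree for $\theta=o(n)$, whatever the constant in the conjecture.

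Write $p_x=W_x/\sum_{x'}W_{x'}$, where the $W_x$ are independent $\mathrm{Exp}(1)$ variables. Put
\[
\lambda=\theta/n,\qquad V_e=\theta q_e,\qquad K_{xy}=\theta L_{xy},\qquad\kappa=\ln^2n,
\]
and let $K$ have the law of $K_{xy}$ given $q$. W.h.p.\ $p$ has $(n/4,1/n)$-support, $\max_xnp_x\le3\ln n$, and $\max_eV_e\le4\ln n$. For such $q$, \eqref{eq:chernoff} and $\Ex K=\lambda=O(1)$ give
\begin{equation}\label{eq:kappa}
\Pr(K>\kappa)=n^{-\omega(1)}.
\end{equation}

\begin{theorem}\label{thm:threshold}
Consider the simplex model. If $\theta=o(n^{2/3})$, then w.h.p.\ every reversed model satisfies \eqref{eq:conj}. If $\theta=\omega(n^{2/3}\ln^2n)$, then w.h.p.\ some reversed model satisfies $H(Y)+H(\tilde E)<H(X)+H(E)$. In particular, \cref{conj} is false.
\end{theorem}
\begin{proof}
We have $H(X)+H(E)=H(X,Y)+H(E|X,Y)$. So we must compare $\Delta_\bw$ with
\begin{equation}\label{eq:waste}
H(E|X,Y)=\sum_xp_x\sum_eq_e\ln\frac{L_{x,f(x,e)}}{q_e}.
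\end{equation}
Condition on $p$ and $q$ with the properties above. By Jensen's inequality, \eqref{eq:waste} has mean at most $\sum_eq_e\ln(1+\frac1{nq_e})\le\theta/n$. If $\theta=o(n^{2/3})$, this is $o(\theta^{-1/2})$, while \cref{thm:anti} gives $\Delta_\bw=\Omega(\theta^{-1/2})$ w.h.p. This proves the first statement. For the second, we show that both estimates are nearly tight.

\begin{lemma}\label{lemma:antiupper}
If $\theta\ge\ln^3n$, then $\max_ynT_y\le1+O(\theta^{-1/2}\ln^{3/2}n)$ w.h.p., and $\Gamma_\bw=O_P(\theta^{-1/2}\ln^3n)$.
\end{lemma}
\begin{proof}
The variable $nT_y$ has mean $1$ and is a sum of independent terms in $[0,12\ln^2n/\theta]$. Bernstein's inequality and a union bound give $\max_ynT_y\le1+\eta$ w.h.p., with $\eta=O(\theta^{-1/2}\ln^{3/2}n)$.

Let $N_y(t)=|\{x:np_xK_{xy}>t\}|$. This is a sum of independent indicators with $\int\Ex N_y=\theta$, so $\Ex N_y(t)\le\theta/t$. Define
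\[
\delta_0=\frac1\theta\int_0^\infty\big(\Ex N_1(t)-\min_yN_y(t)\big)_+dt.
\]
Apply \eqref{eq:min} for $t\le3\ln^3n$ and \eqref{eq:kappa} for larger $t$. This gives
\[
\Ex\delta_0\le\frac1\theta\int_0^{3\ln^3n}\sqrt{2(1+\ln n)\theta/t}\;dt+n^{-\omega(1)}=O(\theta^{-1/2}\ln^2n).
\]
The entries of $P_y$ are $np_xK_{xy}/(\theta\cdot nT_y)$. So the envelope of $S_\bw$ has mass at least $(1-\delta_0)/(1+\eta)$, and $\delta(S_\bw)\le\delta_0+\eta$. Now apply \cref{thm:char}(a).
\end{proof}

\begin{lemma}\label{lemma:waste}
If $\theta\ge n^{2/3}$, then $H(E|X,Y)=\Omega(\theta/n)$ w.h.p.
\end{lemma}
\begin{proof}
W.h.p.\ there is a set $B$ of $\lceil\theta/4\rceil$ balls with $q_e\ge1/\theta$. Let $C_x=|B|-|f(x,B)|$. In each bin, every ball of $B$ except a heaviest one has $L_{x,f(x,e)}\ge2q_e$. So \eqref{eq:waste} is at least $\frac{\ln2}\theta\sum_xp_xC_x$. We have
\[
\Ex C_x=\sum_{i<|B|}\big(1-(1-1/n)^i\big)=\Omega(\theta^2/n).
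\]
Moving one ball changes $C_x$ by at most $1$, so $\Var C_x\le\theta$. The rows are independent, so $\sum_xp_xC_x$ has variance at most $\theta\max_xp_x=O(\ln n)$. Chebyshev's inequality finishes the proof.
\end{proof}

If $\theta=\omega(n^{2/3}\ln^2n)$, then $\theta^{-1/2}\ln^3n=o(\theta/n)$. The two lemmas then give $\Delta_\bw\le\Gamma_\bw<H(E|X,Y)$ w.h.p.
\end{proof}

The same estimates explain why the results of \cite{compton20,compton22graph} stop at the order $\ln\ln n$. Beyond that order, comparing the noise entropies alone can give the wrong direction.

\begin{corollary}
In the simplex model with $\theta\ge\ln^7n$, the difference $H(\opt_{S_\fw})-H(\opt_{S_\bw})$ converges in probability to $1-\gamma\approx0.42$, where $\gamma$ is Euler's constant.
\end{corollary}
\begin{proof}
The difference equals $H(Y)-H(X)+\Delta_\fw-\Delta_\bw$. By \cref{thm:causal} and \cref{lemma:antiupper}, both excesses are $o_P(1)$ and $H(Y)=\ln n-o_P(1)$. By the law of large numbers, $\ln n-H(X)$ converges to $\Ex[W_1\ln W_1]=1-\gamma$.
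\end{proof}

\section{Greedy Coupling Identifies the Direction for All $\theta=O(n)$}\label{sec:greedy}
When $\theta$ is of order $n$, the bounds above do not separate the two directions. For greedy coupling we can separate them by comparing leading constants.

\begin{theorem}\label{thm:greedy}
In the simplex model, for every sequence $\theta=O(n)$, we have $\Gamma_\fw<\Gamma_\bw$ w.h.p.
\end{theorem}
\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the statement holds. So we may treat different ranges of $\theta$ separately.

\begin{lemma}
The theorem holds if $\theta\le n/\ln^6n$.
\end{lemma}
\begin{proof}
Suppose first that $\theta$ is bounded. By \cite[Corollary 1]{compton20}, $H(\opt_{S_\bw})=\Omega(\ln\ln n)$ w.h.p.\ when $H(E)=O(1)$ and $p$ is uniform on the simplex. Also $H(Y)\ge-\ln\sum_yT_y^2\ge\ln n-O_P(1)$, since $\Ex\sum_yT_y^2\le\frac1n+\Ex\sum_xp_x^2\le\frac3n$. By \eqref{eq:compton}, the causal total is at most $\ln n+\ln\theta+1$, which is smaller w.h.p.

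If $\theta\to\infty$, then by \cref{thm:anti} it suffices to show $\Gamma_\fw=o_P(\theta^{-1/2})$. For $\theta\ge\sqrt n\ln^2n$ this follows from \cref{thm:causal}, because $q(1)\le n^{-1/2}$ w.h.p.

For smaller $\theta$, throw the balls of a row one at a time. The number that land in an occupied bin is dominated by $\mathrm{Bin}(\theta,\theta/n)$. By \eqref{eq:chernoff}, w.h.p.\ it is at most $k$ in every row, where $k=2$ if $\theta\le n^{1/4}$ and $k=\ln^5n$ otherwise. Every row $P$ then has $N_P\ge N_q-k$, so $\delta(S_\fw)\le k\,q(1)$. W.h.p.\ $q(1)=O(\ln\theta/\theta)$, and \cref{thm:char}(a) with $d=\theta$ gives $\Gamma_\fw=O(\ln^7\theta/\theta)$.
\end{proof}

We may now assume that $\lambda\ge\ln^{-6}n$ and $\lambda\to\lambda_0\in[0,\infty)$. The empirical law of the $V_e$ converges in probability to $\mathrm{Exp}(1)$, together with its first four moments. We may therefore fix a deterministic sequence of $q$ with this convergence and with $\max_eV_e\le4\ln n$. The remaining randomness is in $f$ and the $W_x$.

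We have $\Pr(K>0)\le\lambda$ and $\Ex K^i=O(\lambda)$ for $1\le i\le4$. If $\lambda_0>0$, then $K$ converges in law to a compound Poisson variable with rate $\lambda_0$ and $\mathrm{Exp}(1)$ jumps. If $\lambda_0=0$, then $\Pr(K>0)\sim\lambda$, and the law of $K$ given $K>0$ converges to $\mathrm{Exp}(1)$. In both cases $\Var K$ and $\Pr(1\le K\le2)$ are $\Theta(\lambda)$. For $t>0$ define
\[
\sigma_n(t)^2=\frac1\lambda\min_{\chi\in\mathbb R}\Var\big(\one\{K>t\}-\chi K\big)\le\frac{\Pr(K>t)}\lambda\le\min\big(1,O(t^{-3})\big).
\]
The limit laws above show that $\sigma_n$ converges pointwise to a continuous function $\sigma$. This function is positive. For $\lambda_0>0$, this holds because the limit of $K$ has a positive density on $(0,\infty)$. For $\lambda_0=0$, we have $\sigma(t)^2=e^{-t}-\frac12(1+t)^2e^{-2t}>0$.

\begin{definition}
With $W\sim\mathrm{Exp}(1)$, let
\[
\bar\sigma(t)=\big(\Ex\,\sigma(t/W)^2\big)^{1/2},\qquad J_\fw=\int_0^\infty\sigma,\qquad J_\bw=\int_0^\infty\bar\sigma,\qquad\rho=\sqrt{2\theta\ln n}.
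\]
\end{definition}

Both integrals are finite. Since $\sigma$ is continuous and positive and vanishes at infinity, $\sigma(t/W)$ is not almost surely constant. Jensen's inequality is therefore strict in
\begin{equation}\label{eq:jensen}
J_\bw>\int_0^\infty\Ex\,\sigma(t/W)\,dt=\Ex W\cdot J_\fw=J_\fw.
\end{equation}
We show that these two constants bound the two excesses.

\begin{lemma}\label{lemma:fw}
$\Gamma_\fw\le(J_\fw+o_P(1))\,\dfrac{\rho\ln n}{2\theta}$.
\end{lemma}
\begin{proof}
Let $N_x(t)=|\{y:K_{xy}>t\}|$ and $D(t)=\Ex N_1(t)-\min_xN_x(t)$. Then $\theta\,\delta(S_\fw)=\int_0^\infty D$.

\begin{claim}\label{claim:fwtail}
For fixed $t,\varepsilon>0$, w.h.p.\ $D(t)\le(1+\varepsilon)\sigma(t)\rho$.
\end{claim}
\begin{proof}
Write $N=N_1(t)$ and $\sigma=\sigma(t)$. Let $\xi(u)=\one\{u>t\}-\chi u$, where $\chi$ attains the minimum defining $\sigma_n(t)$. We have $\chi^2\le\Pr(K>t)/\Var K=O(1)$.

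We compare the row with one whose bins are independent. Order the balls so that $V_1\ge\dots\ge V_\theta$. In a second experiment, throw $\nu_e$ copies of ball $e$, where the $\nu_e$ are independent $\mathrm{Poisson}(1)$ variables. The resulting loads $K'_1,\dots,K'_n$ are i.i.d. Put $r_0=\lceil2\sqrt\theta\rceil$. By Kolmogorov's maximal inequality and Chebyshev's inequality, with probability at least $1/2$,
\[
\max_i\sum_{e\le i}(\nu_e-1)\le r_0\qquad\text{and}\qquad\Big|\sum_e\nu_eV_e-\theta\Big|\le2\Big(\sum_eV_e^2\Big)^{1/2}=O(\sqrt\theta).
\]
On this event, list the copies in order of $e$. There are at most $\theta+r_0$ of them, and copy number $i+r_0$ weighs at most $V_i$. We couple the experiments by sending that copy to the bin of original ball $i$, and sending the first $r_0$ copies to independent bins. Then at most $N+r_0$ of the $K'_y$ exceed $t$, and $\sum_yK'_y=\theta+O(\sqrt\theta)$. The event is independent of the original row, so for every $r$,
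\begin{equation}\label{eq:poisson}
\Pr(N\le\Ex N-r)\le2\Pr\Big(\sum_y\xi(K'_y)\le n\,\Ex\xi(K)-r+O(\sqrt\theta)\Big).
\end{equation}

The laws of $K$ and $K'_1$ have the same mean, and coupling them ball by ball shows that their total variation distance is at most $\theta/n^2$. Hence $n\Ex\xi(K'_1)=n\Ex\xi(K)+O(1)$. Their third moments are bounded, so H\"older's inequality gives $\Var\xi(K'_1)=\Var\xi(K)+O(n^{-1/3})=(1+o(1))\lambda\sigma^2$. Also $\Ex e^{K'_1/(4\ln n)}=O(1)$. With $h=\rho/(\sigma\theta)=\tO(n^{-1/2})$, Taylor expansion gives
\[
n\ln\Ex e^{-h(\xi(K'_1)-\Ex\xi(K'_1))}\le(1+o(1))\frac{h^2\theta\sigma^2}2+\tO(nh^3)=(1+o(1))\ln n.
\]
For $r=(1+\varepsilon)\sigma\rho$ we have $hr=2(1+\varepsilon)\ln n$, and $h\sqrt\theta=o(\ln n)$. So \eqref{eq:poisson} is at most $n^{-1-2\varepsilon+o(1)}$. A union bound over the rows proves the claim.
\end{proof}

By \eqref{eq:min}, $\Ex(D(t)/\rho)_+^2=O(\min(1,t^{-3}))$. Together with \cref{claim:fwtail}, this shows that $\Ex(D(t)/\rho-\sigma(t))_+$ tends to $0$ and is $O(\min(1,t^{-3/2}))$. Dominated convergence gives $\delta(S_\fw)\le(J_\fw+o_P(1))\rho/\theta$.

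By \eqref{eq:kappa}, w.h.p.\ every row $P$ has $1\le nP(1)=\tO(1)$. The first bound in \cref{thm:char}(a), with $d=n$, is increasing in $\delta\in(0,1]$. Since $\rho/\theta=n^{-1/2+o(1)}$, it gives the lemma.
\end{proof}

\begin{lemma}\label{lemma:bw}
$\Gamma_\bw\ge(J_\bw-o_P(1))\,\dfrac{\rho\ln n}{2\theta}$.
\end{lemma}
\begin{proof}
Let $R_y=\theta^{-1}\sum_xW_xK_{xy}$. The vector $Q_y=\theta P_y$ has entries $W_xK_{xy}/R_y$. Define
\[
M^0_y(t)=|\{x:W_xK_{xy}>t\}|,\qquad M_y(t)=N_{Q_y}(t)=M_y^0(tR_y),\qquad m(t)=n\,\Ex\big[e^{-t/K};\,0<K\le\kappa\big].
\]
For fixed $y$, the products $W_xK_{xy}$ are i.i.d., and $\Ex M_y^0(t)=m(t)+n^{-\omega(1)}$ by \eqref{eq:kappa}. Differentiation shows that $-m'\ge m/\kappa$ everywhere. On compact subsets of $(0,\infty)$, both $m$ and $-m'$ are $\Theta(\theta)$, and $m''=O(\theta)$.

W.h.p.\ the following hold for all $x,y$ and all $0\le s<t\le\infty$:
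\begin{gather}
W_x,K_{xy}=\tO(1),\qquad R_y=1+\tO(n^{-1/2}),\label{eq:reg1}\\
M_y^0(s)-M_y^0(t)=m(s)-m(t)+\tO\big(1+\sqrt{m(s)-m(t)}\big).\label{eq:reg2}
\end{gather}
For \eqref{eq:reg1}, truncate $W_x$ and $K_{xy}$ at $\kappa$ and use Hoeffding's inequality. For \eqref{eq:reg2}, use Bernstein's inequality and a union bound over the $O(n)$ endpoints consisting of $0$ and the points where $m$ is an integer. Monotonicity extends it to all endpoints.

We first show that at each level, some column has unusually few large entries.

\begin{claim}\label{claim:bwtail}
For fixed $t>0$, we have $M_1(t)-\min_yM_y(t)\ge(\bar\sigma(t)-o_P(1))\rho$.
\end{claim}
\begin{proof}
Put $\chi=-tm'(t)/\theta=O(1)$ and $\xi_x(u)=\one\{W_xu>t\}-\chi W_xu$. By \eqref{eq:reg1}, \eqref{eq:reg2} and Taylor expansion, $M_y(t)=M_y^0(t)+tm'(t)(R_y-1)+\tO(n^{1/4})$ for all $y$. That is,
\[
M_y(t)=m(t)+Z_y+\tO(n^{1/4}),\qquad\text{where}\quad Z_y=\sum_x\xi_x(K_{xy})+\chi\theta-m(t).
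\]
We have $\Ex Z_y=o(1)$ and $\Ex Z_y^2=O(\theta)$. So $Z_1=o_P(\rho)$, and it remains to bound $\min_yZ_y$.

Fix an integer $B\ge3$, and form $\lfloor n/B\rfloor$ disjoint blocks of $B$ bins. Let $\mathcal F$ record all $W_x$ and, for each row and block, the multiset of loads $K_{xy}$ in that block. Given $\mathcal F$, these multisets are arranged in independent uniformly random orders. Choose one bin $y$ from each block. The corresponding $Z_y$ are conditionally independent. Each is a constant plus a sum of conditionally independent terms, and w.h.p.\ all possible values of these terms are $\tO(1)$.

The conditional mean of $Z_y$ has second moment $O(\theta)$, so it is $o_P(\rho)$. The conditional variance is $\sum_xv_x$, where $v_x$ is the empirical variance of the $B$ values of $\xi_x$ in the block. The $v_x$ are i.i.d.\ with bounded second moment, so $\sum_xv_x=n\Ex v_1+o_P(\theta)$. Moreover,
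\begin{align}
\Ex v_1&=\Big(1-\frac1B\Big)\cdot\frac12\,\Ex\big(\xi_1(K_{11})-\xi_1(K_{12})\big)^2\notag\\
&=\Big(1-\frac1B\Big)\Ex\Var\big(\xi_1(K)\,\big|\,W_1\big)+O(n^{-1/3})\label{step:indep}\\
&\ge\Big(1-\frac1B\Big)\lambda\,\Ex\,\sigma_n(t/W)^2-o(\lambda).\label{step:proj}
\end{align}
Step \eqref{step:indep} uses H\"older's inequality and the fact that $(K_{11},K_{12})$ is within total variation distance $2\theta/n^2$ of two independent copies of $K$. Step \eqref{step:proj} uses the minimum in the definition of $\sigma_n$. By bounded convergence, $\Ex\,\sigma_n(t/W)^2\to\bar\sigma(t)^2$.

So each block w.h.p.\ has conditional mean $o(\rho)$ and conditional variance at least $(1-2/B)\theta\bar\sigma(t)^2$. By Markov's inequality, w.h.p.\ at least half of the blocks do. Fix $\varepsilon\in(0,1)$ and apply \eqref{eq:kolm} with $u=(1-\varepsilon)\sqrt{2\ln n}$. Each such block has
\[
Z_y\le-(1-\varepsilon)\sqrt{1-2/B}\;\bar\sigma(t)\rho+o(\rho)
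\]
with conditional probability at least $n^{-(1-\varepsilon)^2-o(1)}$. By conditional independence, w.h.p.\ this happens in some block. Since $B$ and $\varepsilon$ are arbitrary, the claim follows.
\end{proof}

Fix $0<a<b$, and let $\Psi_y=\int_a^b\big(M_y(t)-\min_{y'}M_{y'}(t)\big)dt$. The integrand is nonnegative. So \cref{claim:bwtail} and bounded convergence give $\Ex(\int_a^b\bar\sigma-\Psi_1/\rho)_+\to0$. By symmetry of the columns,
\begin{equation}\label{eq:psi}
\frac1n\sum_y\Psi_y\ge\Big(\int_a^b\bar\sigma-o_P(1)\Big)\rho.
\end{equation}
Next we show that greedy coupling cuts this surplus into very small pieces.

\begin{claim}\label{claim:dust}
If \eqref{eq:reg1} and \eqref{eq:reg2} hold, then uniformly in $y$,
\[
\theta\big(H(\greed_{S_\bw})-H(P_y)\big)\ge\big(\tfrac12-o(1)\big)\Psi_y\ln n-\tO(1).
\]
\end{claim}
\begin{proof}
Run the greedy algorithm on the vectors $Q_y$. Let $G(i)=\theta\,\greed_{S_\bw}(i)$ be its output, and let $\ell(i)=\min_yQ_y(i)$. Put $I_0=\lfloor m(2b)\rfloor$ and $I=\lfloor m(a/2)\rfloor$. Both are $\Theta(\theta)$.

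Define $t_i$ by $m(t_i)=i$. Since $-m'\ge m/\kappa$, we have $0\le t_i-t_{i'}\le\kappa\ln(i'/i)$ for $i\le i'$. We first check that
\begin{equation}\label{eq:rigid}
Q_y(i)=t_i+\tO(i^{-1/2})\qquad\text{for all $y$ and all } i\le I.
\end{equation}
If $i$ exceeds a suitable power of $\ln n$, then \eqref{eq:reg2} places $R_yQ_y(i)$ between $t_{i+u}$ and $t_{i-u}$ for some $u=\tO(\sqrt i)$ with $u\le i/2$. With \eqref{eq:reg1}, this gives \eqref{eq:rigid}. For smaller $i$, both $Q_y(i)$ and $t_i$ are $\tO(1)$, so \eqref{eq:rigid} is trivial. In particular, $G(i)\ge\ell(i)\ge\ell(I)\ge a/3$ for $i\le I$.

Let $\tp_y(i)$ be the largest remaining value in column $y$ just before step $i$. It is nonincreasing in $i$, and $G(i)=\min_y\tp_y(i)$. Call a step a \emph{repeat} for $y$ if it selects a state of column $y$ that was selected before. Let $r_y(i)$ count the repeats among the first $i$ steps. The other steps select the original states in decreasing order, so
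\begin{equation}\label{eq:top}
Q_y(i)\le\tp_y(i)\le Q_y(i-r_y(i)).
\end{equation}
The first $i$ steps draw all of their mass from the $i-r_y(i)$ largest states. Hence $\sum_{k\le i-r_y(i)}Q_y(k)\ge\sum_{k\le i}\ell(k)$. For $i\le I$, this and \eqref{eq:rigid} give
\[
\frac a3\,r_y(i)\le\sum_{i-r_y(i)<k\le i}Q_y(k)\le\sum_{k\le i}\big(Q_y(k)-\ell(k)\big)=\tO(\sqrt i).
\]
By \eqref{eq:rigid} and \eqref{eq:top}, the remainder left in column $y$ by step $i\le I$ is therefore
\begin{equation}\label{eq:rem}
u_y(i):=\tp_y(i)-G(i)\le Q_y(i-r_y(i))-\ell(i)=\tO(i^{-1/2}).
\end{equation}

This bound improves the estimate on repeats. Each repeat up to step $I$ selects a remainder of size at least $a/3$, and different repeats select the remainders of different steps. By \eqref{eq:rem}, only $\tO(1)$ steps leave a remainder that large. So there is an integer $r=\tO(1)$ with $r_y(I)\le r$ for all $y$. Then \eqref{eq:top} gives $G(i)\le\ell(i-r)$ for $r<i\le I$, and telescoping yields
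\begin{equation}\label{eq:sumrem}
\sum_{I_0<i\le I}u_y(i)\ge\sum_{I_0<i\le I}\big(Q_y(i)-\ell(i)\big)-r\,\ell(1)\ge\Psi_y-\tO(1).
\end{equation}
For the last step, note that $\ell(i)\le t<Q_y(i)$ exactly when $\min_{y'}M_{y'}(t)<i\le M_y(t)$. For $t\in[a,b]$, all such $i$ lie in $(I_0,I]$, because every $M_{y'}(t)$ equals $m(t)+\tO(\sqrt n)$.

Finally, $\theta(H(\greed_{S_\bw})-H(P_y))$ is the sum, over all steps $k$, of $G(k)\ln(Q/G(k))$, where $Q$ is the original size of the state that step $k$ selects in column $y$. Every term is nonnegative. The remainders in \eqref{eq:sumrem} have size $\tO(n^{-1/2})$, so none of them is selected by step $I$. They thus lie in distinct states, each of original size at least $a/3$. Each remainder $u_y(i)$ is later consumed by steps of size at most $u_y(i)$. These steps contribute at least $u_y(i)\ln\frac{a}{3u_y(i)}\ge(\frac12-o(1))u_y(i)\ln n$. Summing and applying \eqref{eq:sumrem} proves the claim.
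\end{proof}

By \eqref{eq:reg1}, $T_y=R_y/\sum_{y'}R_{y'}=(1+o(1))/n$ uniformly in $y$. Averaging \cref{claim:dust} with the weights $T_y$ and using \eqref{eq:psi} gives
\[
\Gamma_\bw\ge\Big(\int_a^b\bar\sigma-o_P(1)\Big)\frac{\rho\ln n}{2\theta}.
\]
Since $a$ and $b$ are arbitrary, the lemma follows.
\end{proof}

\Cref{lemma:fw}, \cref{lemma:bw} and \eqref{eq:jensen} together give $\Gamma_\fw<\Gamma_\bw$ w.h.p.
\end{proof}

\begin{thebibliography}{99}
\bibitem{kocaoglu17} M. Kocaoglu, A. G. Dimakis, S. Vishwanath, and B. Hassibi, ``Entropic causal inference,'' in \emph{Proc. AAAI}, 2017, pp. 1156--1162. arXiv:1611.04035.
\bibitem{kocaoglu17isit} M. Kocaoglu, A. G. Dimakis, S. Vishwanath, and B. Hassibi, ``Entropic causality and greedy minimum entropy coupling,'' in \emph{Proc. IEEE ISIT}, 2017, pp. 1465--1469.
\bibitem{kovacevic15} M. Kova\v{c}evi\'c, I. Stanojevi\'c, and V. \v{S}enk, ``On the entropy of couplings,'' \emph{Information and Computation}, vol. 242, 2015.
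\bibitem{cicalese19} F. Cicalese, L. Gargano, and U. Vaccaro, ``Minimum-entropy couplings and their applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{li21} C. T. Li, ``Efficient approximate minimum entropy coupling of multiple probability distributions,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{compton22} S. Compton, ``A tighter approximation guarantee for greedy minimum entropy coupling,'' in \emph{Proc. IEEE ISIT}, 2022. arXiv:2203.05108.
\bibitem{compton23} S. Compton, D. Katz, B. Qi, K. Greenewald, and M. Kocaoglu, ``Minimum-entropy coupling approximation guarantees beyond the majorization barrier,'' in \emph{Proc. AISTATS}, 2023, pp. 10445--10469.
\bibitem{compton25} S. Compton, ``Efficient $\varepsilon$-approximate minimum-entropy couplings,'' arXiv:2509.19598, 2025.
\bibitem{complexity26} ``The approximation complexity of minimum-entropy and concave-cost couplings,'' arXiv:2612.12535, 2026.
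\bibitem{compton20} S. Compton, M. Kocaoglu, K. Greenewald, and D. Katz, ``Entropic causal inference: Identifiability and finite sample results,'' in \emph{Proc. NeurIPS}, 2020. arXiv:2101.03501.
\bibitem{compton22graph} S. Compton, K. Greenewald, D. Katz, and M. Kocaoglu, ``Entropic causal inference: Graph identifiability,'' in \emph{Proc. ICML}, 2022. arXiv:2509.16463.
\bibitem{shkel23} Y. Y. Shkel and A. K. Yadav, ``Information spectrum converse for minimum entropy couplings and functional representations,'' in \emph{Proc. IEEE ISIT}, 2023. arXiv:2305.05745.
\bibitem{dubhashi98} D. Dubhashi and D. Ranjan, ``Balls and bins: A study in negative dependence,'' \emph{Random Structures \& Algorithms}, vol. 13, no. 2, pp. 99--124, 1998.
\bibitem{stout74} W. F. Stout, \emph{Almost Sure Convergence}. Academic Press, 1974.
\end{thebibliography}

\end{document}
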